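\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\let\b\beta
\let\g\gamma
\let\d\delta
\let\f\varphi
\let\s\sigma

\def\lra{\longrightarrow}
\def\dra{\dashrightarrow}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\CC{\mathcal C}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\O{\mathcal O}
\def\UU{\mathcal U}
\def\D{{\scriptscriptstyle \operatorname{D}}}
\def\H{\operatorname{H}}
\def\h{\operatorname{h}}
\def\M{\operatorname{M}_{{\mathbb P}^2}}
\def\MM{\operatorname{M}}
\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}
\def\PsAut{\operatorname{PsAut}}
\def\Ext{\operatorname{Ext}}
\def\PGL{\operatorname{PGL}}
\def\Pic{\operatorname{Pic}}
\def\Cl{\operatorname{Cl}}
\def\ch{\operatorname{ch}}
\def\td{\operatorname{td}}
\def\tensor{\otimes}
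\def\isom{\simeq}

\newcommand{\noi}{\noindent}

\begin{document}

\title[isomorphisms between moduli spaces of one-dimensional sheaves]
{on the isomorphisms between moduli spaces of one-dimensional sheaves
on the plane and on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all isomorphisms, all isomorphisms in codimension $1$ and all $K$-equivalences
between moduli spaces of semi-stable one-dimensional sheaves on del Pezzo surfaces,
for any very ample curve class of positive genus, any Euler characteristic and any polarisation.
They are composed of isomorphisms of surfaces, duality and twists by line bundles.
Thus the moduli space determines the surface and the curve class.
Its surjective endomorphisms are invertible, and it is a Mori dream space only if the surface is the plane.
For plane sheaves of multiplicity at least $3$ the automorphism group is
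$\PGL(3,\C)$ or $\PGL(3,\C) \times \Z/2$.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

\noi
This paper takes up a theme from \cite{drezet-maican} and \cite{mult_six_three},
where the moduli spaces $\M(d,\chi)$ of semi-stable plane sheaves with Hilbert polynomial
$dm+\chi$ are studied for $d=4$, respectively for $(d,\chi)=(6,3)$.
The stratification of $\M(6,3)$ found there is compatible with the action of $\PGL(3,\C)$
and with the duality automorphism of \cite{maican-duality}.
We will see that this moduli space has no other symmetries.
More generally, we will find all isomorphisms between moduli spaces of this kind,
in arbitrary multiplicity and on arbitrary del Pezzo surfaces.

Throughout, $S$ is a smooth complex del Pezzo surface, $A$ is an ample divisor on $S$,
$\chi$ is an integer and $\b \in \Pic(S)$ is a very ample class of arithmetic genus $g \ge 1$.
On the plane the last condition reads $d \ge 3$.
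We denote by $M=\MM_{S,A}(\b,\chi)$ the moduli space of $A$-semi-stable sheaves of dimension $1$
having first Chern class $\b$ and Euler characteristic $\chi$.
Properly semi-stable sheaves are allowed, so $M$ may be singular.
We write $M'=\MM_{S',A'}(\b',\chi')$ for a second such space.

Let $u \colon S \to S'$ be an isomorphism such that $u_* \b=\b'$ and let $L$ be a line bundle on $S'$.
Consider the functors
\[
\F \longmapsto u_* \F \tensor L \qquad \text{and} \qquad \F \longmapsto (u_* \F)^\D \tensor L.
\]
Sheaves of class $\b$ whose support is an integral member of $|\b|$ are stable for every polarisation,
provided they are pure. Thus, if $\chi'=\chi+L \cdot \b'$, respectively $\chi'=-\chi+L \cdot \b'$,
we obtain a birational map $M \dra M'$. We call these functors and these maps \emph{standard}.

\begin{theorem}
\label{1.1}
\emph{(i)} For a birational map $\f \colon M \dra M'$ the following are equivalent:
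$\f$ is an isomorphism in codimension $1$; $\f$ is a $K$-equivalence; $\f$ is standard.

\medskip

\noi
\emph{(ii)} The isomorphisms $M \to M'$ are precisely the maps $[\F] \mapsto [\Phi(\F)]$,
where $\Phi$ is a standard functor taking the $A$-semi-stable sheaves of type $(\b,\chi)$
onto the $A'$-semi-stable sheaves of type $(\b',\chi')$.

\medskip

\noi
\emph{(iii)} Every surjective morphism $M \to M$ is an automorphism.
\end{theorem}

\noi
The three parts are proved at \ref{4.2}, \ref{5.1} and \ref{6.1}.
Let $e$ be the greatest common divisor of the numbers $L \cdot \b$, $L \in \Pic(S)$.
By (i), the variety $M$ determines $S$, $\b$ and the residue of $\pm \chi$ modulo $e$,
and these data form a complete set of invariants for $K$-equivalence.
The resulting groups are listed in the table below.
The first row covers the space $\M(6,3)$.

\medskip

\begin{center}
{\small
\begin{tabular}{|c|c|c|}
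\hline \hline
moduli space & $\Aut(M)$ & $\PsAut(M)$ \\
\hline
$\M(d,\chi)$, $d \mid 2\chi$ & $\PGL(3,\C) \times \Z/2$ & $\PGL(3,\C) \times \Z/2$ \\
\hline
$\M(d,\chi)$, $d \nmid 2\chi$ & $\PGL(3,\C)$ & $\PGL(3,\C)$ \\
\hline
$S \not\isom \P^2$, $e \mid 2\chi$ &
\begin{tabular}{c} subgroup of finite index \\ in $\Aut(S,\b) \times \Z/2$ \end{tabular} &
\begin{tabular}{c} extension of $\Aut(S,\b) \times \Z/2$ \\ by the lattice $\b^\perp$ \end{tabular} \\
\hline
$S \not\isom \P^2$, $e \nmid 2\chi$ &
\begin{tabular}{c} subgroup of finite index \\ in $\Aut(S,\b)$ \end{tabular} &
\begin{tabular}{c} extension of $\Aut(S,\b)$ \\ by the lattice $\b^\perp$ \end{tabular} \\
\hline \hline
\end{tabular}
}
\end{center}

\medskip

\noi
Woolf \cite{woolf} showed that $\M(d,\chi)$ is a Mori dream space.
From the table we will deduce that, on any other del Pezzo surface,
the effective cone of $M$ is not finitely generated.

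The closest earlier result is also found in \cite{woolf}: for $d \ge 3$ the spaces $\M(d,\chi)$
and $\M(d,\chi')$ are isomorphic if and only if $\chi' \equiv \pm \chi$ modulo $d$.
The dependence on $\chi$ of the cohomology ring is examined in \cite{lim-moreira-pi}.
The intersection Betti numbers do not depend on $\chi$, cf. \cite{maulik-shen} and \cite{yuan}.
We recover Woolf's criterion and we show, at \ref{4.4}, that it still applies
if the two support maps are only assumed to be birationally equivalent.
The idea of reading the geometry off the discriminant of an abelian fibration
is borrowed from the work of Kouvidakis and Pantev \cite{kouvidakis-pantev}
and of Biswas, G\'omez and Mu\~noz \cite{biswas-gomez-munoz} on vector bundles over curves.
Proposition \ref{3.2} is a known form of Franchetta's conjecture, cf. \cite{woolf-thesis}.
We include its short proof.

We do not obtain a classification up to arbitrary birational maps,
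and we do not decide whether $\M(d,\chi)$ is always rational.
By \cite{van-den-bergh}, the latter question contains the rationality problem for the centre
of the generic division algebra. For its present state we refer to \cite{belmans}.

\noi \\
{\sc Notations.}
\begin{align*}
w = & \ -K_S \cdot \b, \text{ so that } \b^2=2g-2+w, \\
B = & \text{ the linear system $|\b|$, of dimension $N=g+w-1$,} \\
\Delta = & \text{ the set of singular curves in $B$, i.e. the dual variety of $S$,} \\
\s = & \text{ the morphism $M \to B$ sending a sheaf to its Fitting support,} \\
H = & \text{ the class of $\s^* \O_B(1)$,} \\
[\F] = & \text{ the point of $M$ given by a semi-stable sheaf $\F$,} \\
\F^\D = & \ {\mathcal Ext}^1(\F,\omega_S), \\
\b^\perp = & \ \{ L \in \Pic(S),\ L \cdot \b=0 \}, \\
\Aut(S,\b) = & \text{ the group of automorphisms of $S$ that fix $\b$,} \\
\PsAut(M) = & \text{ the group of birational self-maps of $M$} \\
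& \text{ that are isomorphisms in codimension $1$.}
\end{align*}
The corresponding objects for $M'$ carry a prime.
A birational map $M \dra M'$ is a \emph{$K$-equivalence} if the canonical bundles of $M$ and $M'$
have isomorphic pull-backs to a resolution of the graph.
For generalities on $M$ we refer to \cite{lepotier} and \cite{huybrechts-lehn}.


\section{The support map}

\noi
We recall the following facts about Lefschetz pencils from chapters 2 and 3 of \cite{voisin}.
The variety $\Delta$ is irreducible and each singular member of a general pencil in $B$
has a single singularity, which is a node.
Let $\mathbb V$ be the local system on $B \setminus \Delta$ with fibre $\H_1(C,\Q)$ at $C$.
The vanishing cycles $\d$ are conjugate, up to sign, under monodromy.
They span $\H_1(C,\Q)$ because $\H_1(S,\Q)=0$.
The local monodromy attached to $\d$ is the map
\[
T_\d(x)=x \pm \langle x,\d \rangle \d.
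\]
As $g \ge 1$, vanishing cycles exist and they are all non-zero.
Thus $\Delta$ is a hypersurface, its general member is irreducible and $T_\d$ has infinite order.
Computing the topological Euler characteristic of the total space of a pencil we get
\[
\tag{1}
\deg(\Delta)=\operatorname{c}_2(S)+\b^2+4g-4 = (N+1)+\operatorname{c}_2(S)+5g-6 > N+1,
\]
where we have used the inequality $\operatorname{c}_2(S) \ge 3$.

Let $B_0 \subset B$ be the open subset of curves that are smooth, or irreducible with one node
and no other singularity. Its complement has codimension at least $2$.
Put $M_0=\s^{-1}(B_0)$. The fibre of $\s$ over $C \in B_0$ is a compactified Jacobian of $C$.
It is integral of dimension $g$, cf. \cite{altman-iarrobino-kleiman},
and its smooth locus consists of the line bundles.
In particular, $M_0$ is irreducible and does not depend on $A$.

We write $M$ as a good quotient $q \colon R \to M$, where $R$ is the open subset of a Quot scheme
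parametrising semi-stable quotients $V \tensor \O_S(-mA) \to \F$ that identify $V$ with $\H^0(\F(mA))$.
We need the dimension estimate of Yuan, 1.3 \cite{yuan},
which was obtained for toric del Pezzo surfaces by Maulik and Shen \cite{maulik-shen}:
\emph{for every $C \in B$, the stack of semi-stable sheaves with Euler characteristic $\chi$
and Fitting support $C$ has dimension at most $g-1$.}
In other words, the fibres of $\s \circ q$ have dimension at most $g-1+\dim(V)^2$.

\begin{prop}
\label{2.1}
The scheme $R$ is smooth and irreducible. The variety $M$ is normal and $M_0$ is smooth.
The complements of $q^{-1}(M_0)$ in $R$ and of $M_0$ in $M$ have codimension at least $2$.
\end{prop}

\begin{proof}
Let $\F$ be semi-stable. Since $-K_S$ is ample, every non-zero subsheaf of $\F \tensor \omega_S$
has slope strictly less than the slope of $\F$. Thus
\[
\Ext^2(\F,\F) \isom \Hom(\F,\F \tensor \omega_S)^*=0.
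\]
It follows that $R$ is smooth of pure dimension $\b^2+\dim(V)^2$,
that $M$ is normal and that $M$ is smooth at the stable points, in particular along $M_0$.
The complement of $q^{-1}(M_0)$ has dimension at most
\[
(N-2)+(g-1)+\dim(V)^2=\b^2+\dim(V)^2-2.
\]
The set $q^{-1}(M_0)$ is a principal $\PGL(V)$-bundle over $M_0$, so it is irreducible.
Hence $R$ is irreducible. The map $q$ is surjective and all its fibres have dimension
at least $\dim(R)-\dim(M)$. Thus the codimension of $M \setminus M_0$ is at least
the codimension of its preimage in $R$.
\end{proof}

\begin{prop}
\label{2.2}
\emph{(i)} Any line bundle on $M_0$, or on $M$, that is trivial on the generic fibre of $\s$
is isomorphic to $\O(aH)$ for some integer $a$. Moreover,
\[
\H^0(M,\O(aH))=\H^0(M_0,\O(aH))=\H^0(B,\O(a)).
\]
\emph{(ii)} We have the relation $K_M=-wH$.
Thus the anticanonical map of $M$ is the composition of $\s$ with a Veronese embedding of $B$.
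\end{prop}

\begin{proof}
The map $M_0 \to B_0$ is projective and equidimensional between smooth varieties, hence it is flat.
Its fibres are integral. Thus $\s_* \O_{M_0}=\O_{B_0}$ and every prime divisor of $M_0$
that does not dominate $B_0$ is the pull-back of a prime divisor of $B_0$.
Part (i) follows, because $M$ is normal and the complements of $M_0$ and $B_0$
have codimension at least $2$.

The generic fibre of $\s$ is a torsor under an abelian variety, so its canonical bundle is trivial.
By (i) we have $K_{M_0}=aH$ for some $a$. To find $a$ we restrict to $Y=\s^{-1}(\ell)$,
where $\ell \subset B_0$ is a general line. By Bertini's theorem $Y$ is smooth.
A base point of the pencil $\ell$ is a smooth point on each of its members,
hence there is a universal sheaf $\UU$ on $S \times Y$.
Let $p \colon S \times Y \to Y$ be the projection.
The sheaves ${\mathcal Ext}^i_p(\UU,\UU)$, $i=0,1,2$, are $\O_Y$, the restriction of the tangent bundle
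of $M_0$, respectively zero. The class $\ch(\UU)^\vee \ch(\UU)$ has components only in even codimension.
The first of them is $-\operatorname{c}_1(\UU)^2=-(\b+H)^2$.
From the Grothendieck--Riemann--Roch formula we obtain, on $Y$,
\[
-aH=-p_* \big[ \ch(\UU)^\vee \ch(\UU) \td(S) \big]_3
= p_* \Big( (\b+H)^2 \cdot \frac{-K_S}{2} \Big) = wH.
\]
The class $H$ is not numerically trivial on $Y$, so $a=-w$.
In view of \ref{2.1}, the relation $K_{M_0}=-wH$ extends to $M$.
\end{proof}


\section{The generic fibre}

\noi
Let $\K$ be the function field of $B$, let $\CC$ be the generic curve, defined over $\K$,
and let $J$ be its Jacobian.
The generic fibre of $\s$ is the component $\Pic^{\chi+g-1}_{\CC/\K}$ of the Picard scheme of $\CC$.
It is a torsor under $J$.

\begin{prop}
\label{3.1}
Every endomorphism of $J$ defined over $\K$ is multiplication by an integer.
\end{prop}

\begin{proof}
An endomorphism of $J$ extends over a dense open subset of $B \setminus \Delta$.
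The fundamental group of this subset maps onto the fundamental group of $B \setminus \Delta$.
We obtain an endomorphism $\alpha$ of $\H_1(C,\Z)$ that commutes with the monodromy.
The image of $T_\d-1$ is spanned by $\d$, hence $\d$ is an eigenvector of $\alpha$.
The vanishing cycles are conjugate up to sign, so they all have the same eigenvalue.
They span $\H_1(C,\Q)$, so $\alpha$ is a scalar, necessarily an integer.
\end{proof}

\begin{prop}
\label{3.2}
The restriction map $\Pic(S) \to \Pic_{\CC/\K}(\K)$ is bijective.
In particular, $\Pic^k_{\CC/\K}$ has a $\K$-point if and only if $e$ divides $k$.
\end{prop}

\begin{proof}
Let $F$ be the function field of the Grassmannian of lines in $B$, let $\overline F$ be its algebraic
closure and let $\ell$ be the generic line, viewed over $\overline F$.
The field $\K$ is contained in $F(\ell)$.
Let $X \to \ell$ be the corresponding pencil.
The surface $X$ is the blow-up of $S_{\overline F}$ at $\b^2$ distinct points.
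Denote by $E_i$ the exceptional curves and by $f=\b-\sum E_i$ the class of a fibre.
The pencil has a section and all its fibres are integral, hence
\[
\Pic_{\CC/\K}(\K) \subset \Pic_{\CC/\K}(\overline F(\ell)) = \Pic(X)/\Z f,
\qquad \Pic(X)=\Pic(S) \oplus \bigoplus \Z E_i.
\]
No non-zero multiple of $f$ lies in $\Pic(S)$. This proves injectivity.

The Galois group of $\overline F$ over $F$ acts trivially on $\Pic(S)$.
It permutes the curves $E_i$ transitively, because the variety of pairs consisting of a pencil
and a base point is a Grassmann bundle over $S$, so it is irreducible.
Represent a given $\K$-point by $D=L+\sum a_i E_i$, where $L \in \Pic(S)$.
For any element $\tau$ of the Galois group $\tau(D)-D$ is a multiple of $f$
whose component in $\Pic(S)$ is zero. Thus $\tau(D)=D$, forcing all $a_i$ to be equal to
the same integer $a$. We conclude that $D=L+a\b-af$, so our point is the restriction of $L+a\b$.
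\end{proof}

\begin{prop}
\label{3.3}
Every rational map $\f \colon \Pic^k_{\CC/\K} \dra \Pic^{k'}_{\CC/\K}$ over $\K$
has the form $\F \mapsto \F^{\tensor n} \tensor L$,
for a unique integer $n$ and a unique $L \in \Pic(S)$.
\end{prop}

\begin{proof}
A rational map between abelian varieties is a homomorphism followed by a translation.
Thus $\f$ is a morphism and it has a linear part $J \to J$, which is defined over $\K$.
By \ref{3.1} the linear part is multiplication by an integer $n$.
The morphism $\F \mapsto \f(\F) \tensor \F^{\tensor (-n)}$ is then geometrically constant,
so its image is a $\K$-point of $\Pic_{\CC/\K}$. We now apply \ref{3.2}.
\end{proof}


\section{The isomorphisms in codimension $1$}

\noi
A flat family of pure one-dimensional sheaves on $S$ has, locally on the base,
a locally free resolution of length $1$.
Thus its dual is again a flat family and its formation commutes with base change,
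compare with \cite{maican-duality}.
It follows that a standard map restricts to an isomorphism $M_0 \to M_0'$.

\begin{prop}
\label{4.1}
Assume that $M$ and $M'$ have the same dimension.
Let $\f \colon M \dra M'$ be a dominant rational map such that $\s' \circ \f=\g \circ \s$
for an isomorphism $\g \colon B \to B'$.
Then there are an isomorphism $u \colon S \to S'$ satisfying $u_* \b=\b'$,
an integer $n \neq 0$ and a line bundle $L$ on $S'$ such that
\[
\f([\F])=[u_*(\F^{\tensor n}) \tensor L]
\]
for a general line bundle $\F$ on a general curve in $B$.
The triple $(u,n,L)$ is unique and $\f$ has degree $n^{2g}$.
\end{prop}

\begin{proof}
We have $N=N'$, hence $g=g'$.
On generic fibres $\f$ induces a dominant map between torsors under abelian varieties
of the same dimension. Its linear part is an isogeny $J \to \g^* J'$.
Thus $\mathbb V$ and $\g^* \mathbb V'$ are isomorphic on a dense open subset of $B$.
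The only prime divisor of $B$ around which $\mathbb V$ has non-trivial monodromy is $\Delta$,
and similarly for $\mathbb V'$. We deduce that $\g(\Delta)=\Delta'$.

The map $\g$ is an isomorphism of projective spaces, so it is linear.
By the biduality theorem, cf. chapter 1 of \cite{gkz},
the dual variety of $\Delta$ is the surface $S$ embedded by $|\b|$, and ditto for $\Delta'$.
Thus the inverse transpose of $\g$ restricts to an isomorphism $u \colon S \to S'$
such that $\g(C)=u(C)$ for all $C \in B$. This property determines $u$, because $\b$ is very ample.
Identifying $S$ with $S'$ by means of $u$ we may assume that $\g$ is the identity.
The existence and uniqueness of $n$ and $L$ follow from \ref{3.3}.
The degree of $\f$ is the degree of multiplication by $n$ on $J$.
\end{proof}

\begin{prop}
\label{4.2}
A birational map $\f \colon M \dra M'$ is an isomorphism in codimension $1$
if and only if it is a $K$-equivalence, if and only if it is standard.
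\end{prop}

\begin{proof}
Let $\f$ be standard. It restricts to an isomorphism $M_0 \to M_0'$,
so, by \ref{2.1}, it is an isomorphism in codimension $1$.
It covers a linear isomorphism $B \to B'$ and we have $w=w'$,
so, by \ref{2.2}(ii), it is a $K$-equivalence.

Conversely, assume that $\f$ is an isomorphism in codimension $1$ or a $K$-equivalence.
In both cases $\f$ identifies the complete anticanonical systems of the normal varieties $M$ and $M'$.
It therefore induces an isomorphism between the images of the anticanonical maps.
According to \ref{2.2}(ii), this is an isomorphism $\g \colon B \to B'$
satisfying $\s' \circ \f=\g \circ \s$.
We apply \ref{4.1}. Since $\f$ has degree $1$, we get $n=\pm 1$.
If $n=1$, then $\f$ is clearly standard.
For a line bundle $\F$ on $C \in B$ we have
\[
\F^\D \isom \F^{-1} \tensor \omega_C \isom \F^{-1} \tensor \O_S(K_S+\b),
\]
so $\f$ is also standard if $n=-1$.
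\end{proof}

\begin{prop}
\label{4.3}
The varieties $M$ and $M'$ are $K$-equivalent if and only if $(S,\b) \isom (S',\b')$
and $\chi' \equiv \pm \chi$ modulo $e$. There is an exact sequence of groups
\[
0 \lra \b^\perp \lra \PsAut(M) \stackrel{\rho}{\lra} \Aut(S,\b) \times \{ \pm 1 \}.
\]
The map $\rho$ is surjective if $e$ divides $2\chi$. Otherwise its image is $\Aut(S,\b) \times \{ 1 \}$.
\end{prop}

\begin{proof}
A standard functor changes the Euler characteristic $\chi$ into $\pm \chi+L \cdot \b'$,
and $L \cdot \b'$ runs through all multiples of $e$. Thus the first statement follows from \ref{4.2}.
With the notations of \ref{4.1} put $\rho(\f)=(u,n)$. This is a group homomorphism.
Its kernel consists of the twists by line bundles in $\b^\perp$,
which are pairwise distinct by the uniqueness of $L$.
The pair $(u,1)$ is always in the image.
The pair $(u,-1)$ is in the image precisely if $-\chi+L \cdot \b=\chi$ for some $L$.
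\end{proof}

\noi
The residue of $\pm \chi$ can be recovered even if we allow birational transformations of the base.

\begin{prop}
\label{4.4}
Assume that $(S,\b)=(S',\b')$. There are birational maps $\f \colon M \dra M'$ and $\g \colon B \dra B$
such that $\s' \circ \f=\g \circ \s$ if and only if $\chi' \equiv \pm \chi$ modulo $e$.
\end{prop}

\begin{proof}
If the congruence holds, then we can take $\f$ to be standard.
Conversely, assume that $\f$ and $\g$ exist. Put $k=\chi+g-1$, $k'=\chi'+g-1$.
We have an isomorphism over $\K$
\[
\Pic^k_{\CC/\K} \isom \Pic^{k'}_{\g^* \CC/\K}.
\]
Assume that $g \ge 2$. The linear part is an isomorphism $J \isom \g^* J$.
By \ref{3.1}, $J$ has only one principal polarisation defined over $\K$,
so this isomorphism preserves the canonical polarisations.
According to Torelli's theorem, in the form given in \cite{serre},
two curves of genus at least $2$ whose polarised Jacobians are isomorphic over $\K$
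are themselves isomorphic over $\K$.
Thus $\g^* \CC \isom \CC$, hence $\Pic^k_{\CC/\K} \isom \Pic^{k'}_{\CC/\K}$.
From \ref{3.3} we get $k' \equiv \pm k$ modulo $e$.
This is equivalent to the required congruence, because $e$ divides $\b \cdot (\b+K_S)=2g-2$.

Assume that $g=1$. The class $\b+K_S$ is effective and has degree zero with respect to $\b$,
hence $\b=-K_S$ and $e \le 3$. The residue of $\pm \chi$ is thus determined by whether
$e$ divides $\chi=k$. By \ref{3.2}, this happens precisely if $\s$ has a rational section,
a property that is preserved by $\f$ and $\g$.
\end{proof}


\section{The automorphism group}

\noi
Proposition \ref{4.2} describes an isomorphism $M \to M'$ only on $M_0$.
Over reducible curves a standard functor may destroy semi-stability.
We show that this does not happen for the functor underlying an isomorphism.

\begin{prop}
\label{5.1}
Let $\f \colon M \dra M'$ be the birational map induced by a standard functor $\Phi$.
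Then $\f$ is an isomorphism if and only if $\Phi$ takes the $A$-semi-stable sheaves
of type $(\b,\chi)$ onto the $A'$-semi-stable sheaves of type $(\b',\chi')$.
In this case $\f([\F])=[\Phi(\F)]$ for all semi-stable $\F$.
\end{prop}

\begin{proof}
If $\Phi$ has the stated property, then $\Phi$ and its inverse, which is also standard,
transform flat families of semi-stable sheaves into flat families of semi-stable sheaves.
Thus they induce mutually inverse morphisms of moduli spaces.

Conversely, assume that $\f$ is an isomorphism.
Applying $\Phi$ to the universal quotient over $R$ we obtain a flat family $\G$ of sheaves on $S'$.
We construct $q' \colon R' \to M'$ using an integer $m'$ so large that the members of $\G$,
twisted by $m'A'$, are globally generated and have no higher cohomology.
Let $\overline{R'}$ be the closure of $R'$ in the Quot scheme.
According to 4.3.3 \cite{huybrechts-lehn}, for $m'$ sufficiently large there is a linearised
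ample line bundle on $\overline{R'}$ whose set of semi-stable points is exactly $R'$.

Let $T \to R$ be the bundle of isomorphisms $V' \isom \H^0(\G_r(m'A'))$, $r \in R$.
Let $j$ be the canonical morphism from $T$ to the Quot scheme,
let $\psi \colon T \to M'$ be the composite of $T \to R \to M$ with $\f$
and let $T_0 \subset T$ be the preimage of $M_0$.
By \ref{2.1}, $T$ is smooth and irreducible and $T \setminus T_0$ has codimension at least $2$.
We have $j(T_0) \subset R'$ and $q' \circ j=\psi$ on $T_0$.
In particular, $j(T) \subset \overline{R'}$.

Fix $t \in T$. There is an invariant section $s$ of a power of the linearised line bundle
on $\overline{R'}$ that descends to a section $\bar s$ of a line bundle on $M'$
not vanishing at $\psi(t)$.
The sections $j^* s$ and $\psi^* \bar s$ have the same zeroes on $T_0$, and neither is identically zero.
Each of their zero-sets in $T$ is empty or has pure codimension $1$,
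so it is the closure of its intersection with $T_0$.
Thus the two zero-sets coincide. It follows that $s$ does not vanish at $j(t)$, that is $j(t) \in R'$.
This proves that $\Phi(\F)$ is semi-stable whenever $\F$ is semi-stable.
By continuity $q' \circ j=\psi$ on all of $T$, that is $\f([\F])=[\Phi(\F)]$.
The same argument applies to the inverse of $\Phi$.
\end{proof}

\noi
Together with \ref{4.2}, this proves \ref{1.1}(ii).

\begin{prop}
\label{5.2}
Let $d \ge 3$. Every isomorphism in codimension $1$ between two spaces $\M(d,\chi)$ and $\M(d,\chi')$
is an isomorphism. The automorphism group of $\M(d,\chi)$ is $\PGL(3,\C)$ if $d$ does not divide $2\chi$.
Otherwise it is $\PGL(3,\C) \times \Z/2$, the second factor being generated by
$[\F] \mapsto [\F^\D(2\chi/d)]$.
\end{prop}

\begin{proof}
On the plane all standard functors preserve semi-stability. For duality see \cite{maican-duality}.
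Thus the first statement follows from \ref{4.2} and \ref{5.1}.
For the second we apply \ref{4.3}, noting that $e=d$ and $\b^\perp=0$.
\end{proof}

\noi
On the other del Pezzo surfaces the lattice $\b^\perp$ is non-zero.
In order to see that it does not act regularly we need a supply of reducible curves.

\begin{prop}
\label{5.3}
The classes of the irreducible curves $E \subset S$ for which $\b-E$ is effective
span $\Pic(S) \tensor \Q$.
\end{prop}

\begin{proof}
If $E$ is a smooth rational curve and $D$ is a divisor satisfying $\h^0(D) > D \cdot E+1 \ge 1$,
then $D-E$ is effective. Note also that $\h^0(\b+K_S)=g$, so $\b+K_S$ is effective.
The space $\Pic(S) \tensor \Q$ is spanned by the $(-1)$-curves if $K_S^2 \le 7$,
by the $(-1)$-curves and the fibres of the rulings if $K_S^2=8$, and by a line if $K_S^2=9$.
If $K_S^2 \ge 2$, then, for each of these curves, we have
$\h^0(-K_S)=K_S^2+1 > -K_S \cdot E+1$. Thus $-K_S-E$ is effective and so is $\b-E$.

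Assume that $K_S^2=1$. Recall that a divisor on $S$ is nef if it is non-negative on all $(-1)$-curves,
and that a nef divisor $D$ satisfies $\h^0(D)=1+D \cdot (D-K_S)/2$.
If $\b \cdot E \ge 2$ for all $(-1)$-curves $E$, then $\b+2K_S$ is nef, hence effective.
Since $\h^0(-2K_S)=4$, the class $-2K_S-E$ is effective for every $(-1)$-curve $E$, and we are done.

It remains to examine the case when $\b \cdot E_0=1$ for some $(-1)$-curve $E_0$.
The class $\b+K_S$ is nef. It is non-zero because $-K_S$ is not very ample.
Thus $g \ge 2$ and $\h^0(\b)=g+w \ge w+2$. In particular, $\b-E_0$ is effective.
Contracting $E_0$ we obtain a del Pezzo surface of degree $2$, whose anticanonical class pulls back
to $E_0-K_S$. The curve $E_0$ and the $(-1)$-curves $E$ disjoint from it span $\Pic(S) \tensor \Q$.
For such $E$ the class $E_0-K_S-E$ is non-zero and, by the first part of the proof, effective.
Thus $\b \cdot E < \b \cdot (E_0-K_S)=w+1$. It follows that $\h^0(\b) > \b \cdot E+1$,
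so $\b-E$ is effective.
\end{proof}

\begin{prop}
\label{5.4}
The restriction of $\rho$ to $\Aut(M)$ is injective.
The identity component of $\Aut(S)$ is a subgroup of finite index in $\Aut(M)$.
\end{prop}

\begin{proof}
Assume that the twist by a non-trivial $L \in \b^\perp$ extends to an automorphism of $M$.
According to \ref{5.1}, $\F \tensor L^{\tensor n}$ is semi-stable for all integers $n$
and all $\F$ giving points in $M$.
By \ref{5.3}, there is a curve $C \in B$ having an irreducible component $E$ such that $L \cdot E \neq 0$.
The map $\s$ is projective and dominant, so there is a semi-stable sheaf $\F$ with support $C$.
The sections of $\F$ supported on $E$ form a subsheaf $\G$
whose first Chern class is a positive multiple of $E$.
Twisting by $L^{\tensor n}$ leaves the slope of $\F$ unchanged,
while it adds $n(L \cdot E)/(A \cdot E)$ to the slope of $\G$.
For a suitable $n$ we obtain a destabilising subsheaf, which is absurd.

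The identity component of $\Aut(S)$ fixes the classes $\b$ and $A$, so it acts on $M$.
It has finite index in $\Aut(S,\b) \times \{ \pm 1 \}$, because $\Aut(S)$ is a linear algebraic group.
\end{proof}

\begin{prop}
\label{5.5}
If $S$ is not the plane, then the cone of effective divisors in $\Cl(M) \tensor \mathbb R$
is not finitely generated. In particular, $M$ is not a Mori dream space.
\end{prop}

\begin{proof}
We first show that $M$ is unirational.
The class $\b$ is very ample on a smooth anticanonical curve, hence $w \ge 3$ and $N \ge g+2$.
Consider the tuples $(C,P_0,\ldots,P_g)$, where $C \in B$ is smooth and $P_i$ are points on $C$
imposing independent conditions on $B$.
They form an open subset of a projective bundle over an open subset of $S^{g+1}$.
On a given $C$ the general choice of points is admissible, because $C$ spans a hyperplane in $\P^N$.
By Jacobi's inversion theorem, the map sending a tuple to
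\[
\O_C(P_1+ \cdots +P_g+(\chi-1)P_0)
\]
is dominant. Thus $M$ is unirational, hence $\Cl(M)$ is a finitely generated abelian group.

The effective cone spans $\Cl(M) \tensor \mathbb R$, contains no line and is preserved by $\PsAut(M)$.
Assume that it is finitely generated. Then $\PsAut(M)$ permutes the primitive generators
of its finitely many extremal rays, so it acts on $\Cl(M) \tensor \mathbb R$ through a finite group.
Since $\b^\perp$ is infinite, the twist by some non-trivial $L \in \b^\perp$
fixes the linear equivalence class of a very ample Cartier divisor.
This twist acts linearly on the corresponding complete linear system, so it is an automorphism of $M$.
We have contradicted \ref{5.4}.
\end{proof}


\section{The endomorphisms}

\noi
The variety $M$ has many dominant rational self-maps:
for every $n \equiv 1$ modulo $e$, $n \neq 0$, there is $L$ such that
$\F \mapsto \F^{\tensor n} \tensor L$ defines a map $M \dra M$ of degree $n^{2g}$.
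We finish by showing that no map of degree greater than $1$ is a morphism.

\begin{prop}
\label{6.1}
Every surjective morphism $\f \colon M \to M$ is an automorphism.
\end{prop}

\begin{proof}
The map $\f^*$ is injective on the rational N\'eron--Severi group, hence bijective.
Thus $\f$ contracts no curve, i.e. it is finite.
Let $Z$ be its ramification divisor. In view of \ref{2.2}(ii), the Hurwitz formula reads
\[
\tag{2}
w \f^* H \sim wH+Z.
\]
In particular, $Z$ is a Cartier divisor.
Let $Y$ be the irreducible component of a fibre of $\s \circ \f$ passing through a general point of $M$.
It has dimension $g$ and it is not contained in $Z$.
On $Y$ the class $\f^* H$ is trivial, $H$ is globally generated and $Z$ is effective.
Intersecting (2) with the $(g-1)$-st power of an ample class on $Y$ we see that $\s(Y)$ is a point.
Thus $Y$ is a general fibre of $\s$.
It follows that $\f^* H$ is trivial on the generic fibre of $\s$.
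According to \ref{2.2}(i), we have $\f^* H=mH$ for some $m \ge 1$ and the sections of $mH$ come from $B$.
Hence $\s \circ \f=\g \circ \s$ for a finite morphism $\g \colon B \to B$ given by forms of degree $m$.

As at \ref{4.1}, the local systems $\mathbb V$ and $\g^* \mathbb V$ are isomorphic on a dense open set.
Since $T_\d$ has infinite order, $\g^* \mathbb V$ has non-trivial monodromy around every component
of $\g^{-1}(\Delta)$. Thus $\g^{-1}(\Delta)=\Delta$ as sets, that is $\g^* \Delta=m\Delta$.
The ramification divisor of $\g$ has degree $(m-1)(N+1)$ and contains $(m-1)\Delta$.
Inequality (1) forces $m=1$. Thus $\g$ is an isomorphism and, by (2), $Z=0$.

Let $(u,n,L)$ be the triple attached to $\f$ at \ref{4.1}. Recall that $\f$ has degree $n^{2g}$.
The map $\g$ is induced by $u$, so $\f^{-1}(M_0)=M_0$.
By the purity of the branch locus $\f \colon M_0 \to M_0$ is \'etale.
Choose a nodal curve $C \in B_0$. The map $\s^{-1}(C) \to \s^{-1}(u(C))$ is finite and \'etale
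of degree $n^{2g}$, so the same is true of the induced map between the smooth loci of these fibres.
By continuity, the latter is given by the formula $\F \mapsto u_*(\F^{\tensor n}) \tensor L$.
The group $\Pic^0(C)$ is an extension of an abelian variety of dimension $g-1$ by $\C^*$,
so this formula defines a map of degree $|n|^{2g-1}$.
We deduce that $|n|=1$. Thus $\f$ is finite and birational.
Since $M$ is normal, $\f$ is an automorphism.
\end{proof}


\end{document}
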